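\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\p}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\fun}{C^{\infty}}
\newcommand{\at}{{\tilde a}}
\newcommand{\bt}{{\tilde b}}
\newcommand{\Rt}{{\tilde R}}

\title{Higher Poisson Brackets and the Legendre Transform:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Khudaverdian and Voronov, the differential of the Legendre
transform of a non-degenerate even multivector field $P$ corresponds to
$-\frac12[P,P]$. Hence non-degenerate higher Poisson structures are the same as
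generalized symplectic forms. We prove the theorem by writing the difference of
its two sides as a product, with one factor vanishing by the definition of the
Legendre map. Only the Leibniz rule and the chain rule are used.
\end{abstract}

\section{Introduction}

Take a non-degenerate bivector field on a manifold $M$. It is classical that
it is a Poisson tensor exactly when the inverse $2$-form is closed.
Khudaverdian and Voronov~\cite{KV} found what becomes of this for an arbitrary
even multivector field $P$ on a supermanifold. Raising indices becomes a
non-linear map $\f_P\co \Pi T^*M\to\Pi TM$, the inverse $2$-form becomes the
fiberwise Legendre transform $\omega$ of $P$, and
\begin{equation}\label{eq.main}
    d\omega=-\frac12\,(\f_P^*)^{-1}\bigl([P,P]\bigr)\,.
\end{equation}
This is their main result \cite[Theorem~2]{KV}. It is stated there without
proof. What is given is a deduction of the implication
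$[P,P]=0\Rightarrow d\omega=0$ from two other facts: a formula comparing $d$
with the Lichnerowicz differential $[P,\ \ ]$, and the homogeneity of the
Schouten bracket. The same two facts underlie Pridham's extension of the
correspondence to derived stacks, where the way back from forms to brackets
goes through obstruction theory; see \cite[\S1]{Pr1} and \cite[\S1.2]{Pr3}.
(For another approach in the derived setting see~\cite{CPTVV}, and for
bivectors see \cite{KSM,KS}.)

In this paper we show that \eqref{eq.main} needs none of these tools. It
follows from a single factorization, formula~\eqref{eq.key} below. The Jacobi
identity, the Lichnerowicz differential, the Euler field, the inverse Legendre
transform and the second derivatives of $P$ all drop out of the argument. We do
not assume that $[P,P]=0$, that $P$ is fiberwise polynomial, or that its
constant and linear terms vanish. The proof is in Section~\ref{sec.main}. For
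completeness, Section~\ref{sec.koszul} contains short verifications of the two
other theorems of~\cite{KV}, on which the proof does not depend.

The idea is borrowed from mechanics, an analogy to which \cite{KV} already
draws attention. The cancellation that we use is the one behind the textbook
relation $\p L/\p q=-\p H/\p q$, and the factorization is an odd version of
that for the Poincar\'e--Cartan form. These and other precedents are discussed
in Section~\ref{sec.disc}.

A word on notation. Manifolds are supermanifolds. Forms and multivector fields
on $M$ are arbitrary smooth functions on $\Pi TM$ and $\Pi T^*M$ respectively,
or on open subsets of them. A tilde denotes parity. If a coordinate $x^a$ has
parity $\at$, the fiber coordinates $dx^a$ and $x^*_a$ have parity $\at+1$.
Derivatives are left derivatives, and on $\Pi T^*M$ we write $\p_a=\p/\p x^a$
and $\p^a=\p/\p x^*_a$. Repeated indices are summed over. Note that a factor of
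parity $\at$ commutes with a factor of parity $\at+1$, since one of them is
even.

\section{Main constructions}\label{sec.main}

The canonical Schouten bracket is
\begin{equation}\label{eq.schouten}
    [R,S]=(-1)^{(\Rt+1)(\at+1)}\,\p^aR\,\p_aS-(-1)^{(\Rt+1)\at}\,\p_aR\,\p^aS
\end{equation}
(the signs are as in~\cite{KV2}). Fix an even multivector field $P$ and put
$v^a:=(-1)^{\at+1}\p^aP$. For $R=S=P$ the two terms of~\eqref{eq.schouten}
coincide, so
\begin{equation}\label{eq.pp}
    \frac12\,[P,P]=v^a\,\p_aP\,.
\end{equation}
The map $\f_P\co\Pi T^*M\to\Pi TM$ over $M$ is defined by $\f_P^*(dx^a)=v^a$.
It does not depend on coordinates, because $\f_P^*(df)=[P,f]$ for all
$f\in\fun(M)$.

Suppose that $\f_P$ restricts to a diffeomorphism $U\to V$ of open subsets of
$\Pi T^*M$ and $\Pi TM$. This covers both versions of non-degeneracy
in~\cite{KV}, where $U$ is the whole bundle or a neighborhood of the zero
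section. The \emph{Legendre transform} of $P$ is the even form
\begin{equation}\label{eq.leg}
    \omega:=dx^a\,(\f_P^*)^{-1}(x^*_a)-(\f_P^*)^{-1}(P)
\end{equation}
on $V$. It is well defined because the pairing $dx^ax^*_a$ is invariant.

\begin{thm}[Khudaverdian--Voronov]\label{thm.main}
The Legendre transform of $P$ satisfies
$d\omega=-\frac12\,(\f_P^*)^{-1}\bigl([P,P]\bigr)$.
\end{thm}

\begin{proof}
Identify $U$ with $V$ by $\f_P$. Then $x^*_a$, $P$, $v^a$ and $\p_aP$ become
forms (the derivatives of $P$ being taken before the substitution), and
$\omega=dx^ax^*_a-P$. Write $p_a:=(-1)^{\at}\,d(x^*_a)$. The Leibniz rule and
the chain rule give
\begin{equation*}
    d(dx^ax^*_a)=-dx^a\,p_a\,,\qquad
    dP=dx^a\,\p_aP+d(x^*_a)\,\p^aP=dx^a\,\p_aP-v^ap_a\,.
\end{equation*}
Subtracting and adding~\eqref{eq.pp}, we get
\begin{equation}\label{eq.key}
    d\bigl(dx^ax^*_a-P\bigr)+\frac12\,[P,P]=(v^a-dx^a)\,(p_a+\p_aP)\,.
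\end{equation}
By the definition of $\f_P$, the first factor is zero.
\end{proof}

\begin{coro}
The form $\omega$ is closed on $V$ if and only if $[P,P]=0$ on $U$.
\end{coro}

To read the corollary as a one-to-one correspondence, one adds the standard
fact that the Legendre transformation is involutive. For an even form $\omega$,
define a map $\psi_\omega$ over $M$ to $\Pi T^*M$ by
$\psi_\omega^*(x^*_a)=\p\omega/\p dx^a$.

\begin{prop}\label{prop.inv}
Formula~\eqref{eq.leg} gives a bijection between the even $P\in\fun(U)$ for
which $\f_P\co U\to V$ is a diffeomorphism and the even $\omega\in\fun(V)$ for
which $\psi_\omega\co V\to U$ is a diffeomorphism. Under it,
$\psi_\omega=\f_P^{-1}$.
\end{prop}

\begin{proof}
Let $U$ and $V$ be identified by any diffeomorphism over $M$, and let
$P+\omega=dx^ax^*_a$. Differentiating in the coordinates $(x,dx)$ and $(x,x^*)$
respectively, we find
\begin{align*}
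    \der{\omega}{dx^b}-x^*_b&=(-1)^{\at+1}\,\der{x^*_a}{dx^b}\,(dx^a-v^a)\,,\\
    v^b-dx^b&=(-1)^{\bt+1}\,\p^b(dx^a)\Bigl(x^*_a-\der{\omega}{dx^a}\Bigr)\,.
\end{align*}
So the identification is $\f_P$ if and only if its inverse is $\psi_\omega$.
Therefore each of $P$ and $\omega$ determines the identification, and with it
the other function.
\end{proof}

Thus non-degenerate solutions of $[P,P]=0$, which are the non-degenerate
\emph{higher Poisson structures}, correspond bijectively to closed even forms
with invertible $\psi_\omega$, which are the \emph{generalized symplectic
forms} of~\cite{KV}.

\begin{rem}
For comparison, here is how the method of \cite{KV} and \cite[\S1.3]{Pr1}
reaches the full formula~\eqref{eq.main}. Let $E=x^*_a\p^a$ and
$J=\frac12[P,P]$, so that $\f_P^*\omega=E(P)-P$. One first proves
Theorem~\ref{thm.discr} below and Proposition~\ref{prop.inv}. Together they
give
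\begin{equation*}
    \f_P^*(d\omega)=[P,E(P)-P]-E(J)\,.
\end{equation*}
One then proves $E[R,S]=[E(R),S]+[R,E(S)]-[R,S]$ and deduces that the first
term equals $E(J)-J$. So three auxiliary statements are used, and the terms
$\pm E(J)$, which contain second derivatives of $P$, arise only to cancel. The
proof of Theorem~\ref{thm.main} replaces all this by one differentiation.
(In \cite{Pr2} a further source is named for the passage from brackets to
forms, as [Bru, Proposition~5.2.2]. We have not seen it, and the comparison
does not cover it.)
\end{rem}

\begin{rem}\label{rem.any}
Apart from its last sentence, the proof of Theorem~\ref{thm.main} uses only
that $d$ is an odd vector field with $d^2=0$. Hence \eqref{eq.key} holds for
every even $P$, degenerate or not, after pullback by an arbitrary map to
$\Pi T^*M$ from a manifold with such a vector field.
\end{rem}

\section{Examples}

\begin{ex}
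Let $P$ be a non-degenerate bivector field. Then $\f_P^*$ raises indices and
$v^ax^*_a=2P$, so $\omega=(\f_P^*)^{-1}P$ is the $2$-form obtained by lowering
the indices of $P$. The corollary is the classical fact with which we began.
\end{ex}

\begin{ex}
Let us test the signs on a field which is neither polynomial nor Poisson. On
$\mathbb R^{0|2}$ the coordinates $x^1,x^2$ are odd, while $y_a=x^*_a$ and
$t^a=dx^a$ are even. Take
\begin{equation*}
    P=(1+x^1x^2)(e^{y_1}+e^{y_2})\,.
\end{equation*}
The map $\f_P$ is $t^a=(1+x^1x^2)e^{y_a}$. It is a diffeomorphism onto the
region $t^1,t^2>0$, with the inverse $y_a=\log t^a-x^1x^2$. Hence
\begin{gather*}
    \omega=\sum_a(t^a\log t^a-t^a)-x^1x^2\,(t^1+t^2)\,,\\
    d\omega=-(t^1x^2-t^2x^1)(t^1+t^2)\,.
\end{gather*}
By~\eqref{eq.pp}, $\frac12[P,P]=(t^1x^2-t^2x^1)(e^{y_1}+e^{y_2})$. This equals
$-d\omega$ because $x^ae^{y_b}=x^at^b$. Note that here $V$ does not meet the
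zero section, which is why we allow arbitrary open sets.
\end{ex}

\begin{ex}
Now let $P$ be any even multivector field. Suppose that $i\co L\to M$ is a
smooth map whose tangent map $\Pi TL\to\Pi TM$ factors as $\f_P\circ u$ for
some $u\co\Pi TL\to\Pi T^*M$. By Remark~\ref{rem.any}, formula~\eqref{eq.key}
holds on $\Pi TL$, and its first factor again vanishes. So the form
$\omega_L=u^*(v^ax^*_a-P)$ satisfies
\begin{equation*}
    d\omega_L=-\frac12\,u^*[P,P]\,.
\end{equation*}
For a leaf $L$ of an ordinary Poisson manifold, $u$ can be obtained from any
linear splitting of the surjection $T^*M|_L\to TL$. We recover the fact that
the $2$-form induced on a leaf is closed.
\end{ex}

\section{Lichnerowicz differential and higher Koszul brackets}\label{sec.koszul}

We turn to Theorems~1 and~3 of~\cite{KV}. The arguments in this section are
variants of known ones, and we claim no novelty for them.

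\begin{thm}[{\cite[Theorem 1]{KV}}]\label{thm.discr}
For every even multivector field $P$ and every form $\sigma$,
\begin{equation*}
    \f_P^*(d\sigma)-[P,\f_P^*\sigma]
    =-\frac12\,\bigl(\p^b[P,P]\bigr)\,\f_P^*\Bigl(\der{\sigma}{dx^b}\Bigr)\,.
\end{equation*}
In particular, if $[P,P]=0$, then $\f_P^*$ intertwines $d$ and $[P,\ \ ]$.
\end{thm}

\begin{proof}
We have $\f_P^*\sigma=\sigma(x,v)$ and $[P,x^a]=v^a$. By the chain rule, the
left-hand side is $-[P,v^b]\,\f_P^*(\p\sigma/\p dx^b)$. Applying $\p^b$
to~\eqref{eq.pp} and reordering the factors and derivatives, we obtain
\begin{align*}
    \frac12\,\p^b[P,P]&=\p^bv^a\,\p_aP+(-1)^{(\at+1)(\bt+1)}v^a\,\p^b\p_aP\\
    &=(-1)^{\at+1}\p_aP\,\p^av^b+v^a\,\p_av^b=[P,v^b]\,.\qedhere
\end{align*}
\end{proof}

(In \cite[\S1.3]{Pr1} the last step is done by the Jacobi identity.)

Consider now $T^*(\Pi TM)$. Denote the coordinates $x^a,dx^a$ together by
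$z^A$, and their momenta $p_a,\pi_a$ by $w_A$. The canonical Poisson bracket is
\begin{equation*}
    (H,G)=(-1)^{\tilde A(\tilde H+1)}\der{H}{w_A}\der{G}{z^A}
          -(-1)^{\tilde A\tilde H}\der{H}{z^A}\der{G}{w_A}\,.
\end{equation*}
The momenta $\pi_a$ transform in the same way as $x^*_a$, so setting
$x^*_a=\pi_a$ turns multivector fields into functions on $T^*(\Pi TM)$. Let
$D=dx^ap_a$ be the Hamiltonian of the de Rham differential. Clearly $(D,D)=0$.

\begin{thm}[{\cite[Theorem 3]{KV}}]
The natural odd linear map $\alpha\co\fun(\Pi T^*M)\to\fun(T^*(\Pi TM))$,
\begin{equation}\label{eq.alpha}
    \alpha(R):=(D,R)=dx^a\,\p_aR+(-1)^{\at}p_a\,\p^aR\,,
\end{equation}
satisfies $\alpha([R,S])=(\alpha(R),\alpha(S))$.
\end{thm}

(In \cite{KV} this relation is stated up to a convention-dependent sign. With
the brackets as written here, no sign appears.)

\begin{proof}
From~\eqref{eq.alpha} we read off
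\begin{equation*}
    (\alpha(R),x^a)=(-1)^{(\Rt+1)\at}\,\p^aR\,,\qquad
    (\alpha(R),\pi_a)=-(-1)^{(\Rt+1)(\at+1)}\,\p_aR\,.
\end{equation*}
By the chain rule and~\eqref{eq.schouten}, $[R,S]=(-1)^{\Rt+1}(\alpha(R),S)$.
Now apply $(D,\ \ )$ to both sides. By the Jacobi identity, it is an odd
derivation of the Poisson bracket with square zero, and the claim follows.
\end{proof}

For a higher Poisson structure $P$, the odd Hamiltonian $K_P=\alpha(P)$
therefore satisfies $(K_P,K_P)=0$. It is the Hamiltonian that generates the
higher Koszul brackets in~\cite{KV}. (The proof is the usual derived bracket
argument; compare \cite{Roy1,Bruce,KV2}.)

\section{Discussion}\label{sec.disc}

For a Hamiltonian $H(q,p)$ of classical mechanics, the differential of the
Poincar\'e--Cartan form~\cite{Cartan} is the product of the two halves of
Hamilton's equations:
\begin{equation*}
    d(p_a\,dq^a-H\,dt)=\Bigl(dp_a+\der{H}{q^a}\,dt\Bigr)\wedge
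                       \Bigl(dq^a-\der{H}{p_a}\,dt\Bigr)\,.
\end{equation*}
Formula~\eqref{eq.key} is its counterpart for $\Pi T^*M$, with the number $1$
in the place of $dt$. In mechanics the fourth term of the product is killed by
$dt\wedge dt=0$. Here it survives, and it is $\frac12[P,P]$. This is why the
Schouten bracket appears in Theorem~\ref{thm.main}.

There is a second reading. If the quantities $p_a$ in~\eqref{eq.key} are
treated as the momenta of Section~\ref{sec.koszul}, then $dP$ becomes $K_P$ and
the formula becomes
\begin{equation*}
    D+K_P-\frac12\,[P,P]=(dx^a-v^a)(p_a+\p_aP)\,.
\end{equation*}
For a bivector this is, up to conventions, Roytenberg's twisting of $D$ by
$P$~\cite{Roy2}. Kosmann-Schwarzbach~\cite{KS} compared Poisson and symplectic
structures on Lie algebroids in that framework. The cancellation of the terms
containing derivatives of the eliminated variables also occurs in Voronov's
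calculus of nonlinear pullbacks~\cite{Vor}. So the ingredients are old. The
point of this paper is that, applied directly to the form $dx^ax^*_a-P$, they
give the whole theorem with no preparation.

The proof uses an actual inverse of $\f_P$, as does the theorem of~\cite{KV}.
It does not replace the arguments of \cite{Pr1,CPTVV} in the derived setting,
where non-degeneracy means only a quasi-isomorphism and whole spaces of
structures are compared.

\end{document}
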